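# A Short Proof of the Goodman–Kerov Theorem on the Young-Fibonacci Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Goodman and Kerov describing the Martin boundary of the Young-Fibonacci lattice $\mathbb{YF}$, including its topology, the regularity conditions and the integral representation of harmonic functions. The method is to compute modulo the image of the creation operator. A harmonic function is determined by its classes in this quotient, and the class of the Martin kernel is a single product, which can be read off from the definition of the graph. The proof needs no Okada characters and no formula for the number of paths between two vertices.

*Key words:* differential poset, harmonic function, Martin kernel, creation operator.

**Contents**

- §1. Introduction
- §2. The Young-Fibonacci lattice
- §3. Harmonic functions and the main result
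- §4. Residues of harmonic functions
- §5. A product formula for the Martin kernel
- §6. The Martin boundary of the Young-Fibonacci lattice
- §7. Concluding remarks
- Appendix
- References

## §1. Introduction

The Young-Fibonacci lattice $\mathbb{YF}$ goes back to R. Stanley [St] and S. Fomin [F]. Like the Young lattice, it carries a creation operator $U$ and an annihilation operator $D$ with $DU-UD=I$. F. Goodman and S. Kerov [GK] determined its Martin boundary as a topological space. The boundary consists of the Plancherel function and a family $\varphi_{\beta,w}$, where $0<\beta\le1$ and $w$ is an infinite word with few 2's. Our aim is to derive their theorem directly from the definition of the graph.

We know of two earlier approaches. The proof in [GK] passes through the ring of non-commutative polynomials introduced by S. Okada [Ok]. It uses two bases of this ring, Okada's recurrences for the character matrix connecting them, and a product formula solving the recurrences. More recently, V. Evtushevsky [E1] found a formula for the number of paths between any two vertices, as a signed sum whose coefficients are given by a double recursion. In [E2, §4] he deduces the list of boundary points from it, referring to [GK] for their distinctness; see also [BE].

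Both approaches compute the Martin kernel completely. We observe that its class modulo the image of $U$ is enough. On level $k$, prefixing a 1 to a word leaves this class unchanged, and prefixing a 2 in position $j\ge k$ multiplies it by $1-k/j$. This one-line computation replaces both the character theory and the path enumeration. It also makes a separate study of convergence to the Plancherel function unnecessary.

Sections 2 and 3 contain the definitions and the statement, and Sections 4–6 contain the proof. The Appendix, on which the proof does not depend, checks that our parametrization is exactly that of [GK].

Several ingredients come from earlier work, although all are proved here. The calculus of $U$ and $D$ is due to Stanley and Fomin. Lemma 4.2 is a basis-free form of [GK, Propositions 4.4 and 7.4], where Okada's vectors in $\ker D$ already play a role. We also borrow three devices from [GK]:

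- comparing $1-k/j$ with $(1-1/j)^k$ (their §8);
- recovering a word from a set of zeros and one sign (their Corollary 7.5);
- adjusting $\beta$ by a block of 2's (their Proposition 7.6).

## §2. The Young-Fibonacci lattice

In this Section we define the graph and rewrite the definition as three operator identities.

### Words and positions

The vertices of $\mathbb{YF}$ are the finite words in the letters 1 and 2. The *rank* $|v|$ of a word is the sum of its letters. The edges $u\nearrow v$ raise the rank by one and are defined inductively:

*the only predecessor of $1v$ is $v$, and the predecessors of $2v$ are the successors of $v$.*

Thus the successors of $v$ are $1v$ and the words $2u$ with $u\nearrow v$. We write $d(u,v)$ for the number of oriented paths from $u$ to $v$, and $d(v)=d(\varnothing,v)$.

Let $w$ be a word, finite or infinite to the left. If $w=a2b$, the *position* of the displayed 2 is $|b|+1$. Let $A(w)$ be the set of positions of all 2's in $w$. It contains no two consecutive integers. The ranks of the suffixes of $w$ skip exactly the elements of $A(w)$. Hence, for $1\le k\le|w|$, exactly one of the following holds:

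- $k\in A(w)$;
- $w$ has a suffix $x$ of rank $k$, and then $A(x)=\{j\in A(w):j<k\}$.

### The operators $U$ and $D$

Let $V_n$ be the real vector space with the words of rank $n$ as an orthonormal basis, and let $V_{-1}=0$. We identify a function $\varphi$ on $\mathbb{YF}$ with the formal sum of its components $\varphi_n=\sum_{|v|=n}\varphi(v)\,v\in V_n$. Define linear operators by
$$Uv=\sum_{y:\,v\nearrow y}y,\qquad Dv=\sum_{u:\,u\nearrow v}u,\qquad L_1v=1v,\qquad L_2v=2v,$$
the last two being concatenations. The operators $U$ and $D$ are adjoint, and the definition of the graph says that
$$DL_1=I,\qquad DL_2=U,\qquad U=L_1+L_2D.\tag{2.1}$$
Therefore $DU=I+UD$, and by induction on $m\ge1$,
$$D^mU=UD^m+mD^{m-1},\qquad DU^m=U^mD+mU^{m-1}.\tag{2.2}$$

## §3. Harmonic functions and the main result

In this Section we fix the terminology and state the theorem. Functions on $\mathbb{YF}$ always carry the topology of pointwise convergence.

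### The Martin boundary

A function $\varphi$ is *harmonic* if $\varphi(u)=\sum_{v:\,u\nearrow v}\varphi(v)$ for all $u$, that is, if $D\varphi=\varphi$. In this case
$$\varphi(u)=\sum_{|v|=n}d(u,v)\,\varphi(v),\qquad n\ge|u|.\tag{3.1}$$
Let $\mathcal H$ be the set of non-negative harmonic functions with $\varphi(\varnothing)=1$. By (3.1) with $u=\varnothing$, they are bounded by 1. So $\mathcal H$ is a closed subset of the compact metrizable space $[0,1]^{\mathbb{YF}}$.

The *Martin kernel* at a vertex $v$ is the function $K^v(u)=d(u,v)/d(v)$, with values in $[0,1]$. The *Martin boundary* $E$ is the closure of the set of all $K^v$, with the $K^v$ themselves removed. The function $K^v$ satisfies the harmonicity equation at every vertex except $v$, where it fails. Hence $E$ is the set of limits of convergent sequences $K^{v_n}$ with $|v_n|\to\infty$, and $E\subset\mathcal H$.

### The main result

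Let $W$ be the compact space of words infinite to the left, with digitwise convergence. We write $w|_n$ for the suffix of $w$ with $n$ letters. For a finite or infinite word put
$$\pi(w)=\prod_{j\in A(w),\ j\ge2}\Big(1-\frac1j\Big).$$
A word $w\in W$ is *summable* if $\sum_{j\in A(w)}1/j<\infty$, that is, if $\pi(w)>0$.

**Definition.** The space $\Omega$ consists of a point $P$ and the pairs $(\beta,w)$ with $0<\beta\le1$ and $w\in W$ summable. Put $t(P)=0$ and $t(\beta,w)=\beta\pi(w)$. A sequence $\omega_n$ tends to $\omega$ when $t(\omega_n)\to t(\omega)$ and, if $\omega\ne P$, the words of $\omega_n$ tend to the word of $\omega$.

This topology is metrizable. It is induced by the injection into $\mathbb R^{\mathbb N}$ which sends $P$ to $0$ and $\omega=(\beta,\ldots a_2a_1)$ to $t(\omega)\cdot(1,a_1,a_2,\ldots)$. In [GK], convergence to $P$ is written as "$\beta_n\to0$ or $\pi(w_n)\to0$". That generates the same topology, since a sequence with $\beta_n\pi(w_n)\to0$ splits into at most two subsequences of these kinds.

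To a finite word $v$ we attach the point $\omega(v)=(1,1^\infty v)\in\Omega$. Note that $t(\omega(v))=\pi(v)$.

**Definition.** For $0\le\beta\le1$, the *contraction* of $\varphi\in\mathcal H$ is
$$(C_\beta\varphi)(v)=\sum_{k=0}^{n}\frac{\beta^k(1-\beta)^{n-k}}{(n-k)!}\sum_{|u|=k}\varphi(u)\,d(u,v),\qquad n=|v|.\tag{3.2}$$
In particular $C_1\varphi=\varphi$. The functions attached to the points of $\Omega$ are
$$\varphi_P(v)=\frac{d(v)}{|v|!},\qquad \varphi_{\beta,w}=C_\beta\varphi_w,\quad\text{where}\quad\varphi_w=\lim_{n\to\infty}K^{w|_n}.\tag{3.3}$$

The following statement comprises Theorems 3.2, 8.5 and 8.7 of [GK].

**Theorem 3.1** (Goodman–Kerov). *The limit in (3.3) exists, and the following hold.*

(a) *The map $\omega\mapsto\varphi_\omega$ is a homeomorphism from $\Omega$ onto $E$.*

(b) *If $|v_n|\to\infty$, then $K^{v_n}\to\varphi_\omega$ if, and only if, $\omega(v_n)\to\omega$.*

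(c) *A function $\varphi$ belongs to $\mathcal H$ if, and only if, there is a probability measure $M$ on $\Omega$ such that*
$$\varphi(u)=\int_\Omega\varphi_\omega(u)\,M(d\omega),\qquad u\in\mathbb{YF}.$$

## §4. Residues of harmonic functions

In this Section we show that nothing is lost by reducing a harmonic function modulo the image of $U$, and that contraction then becomes a rescaling.

**Definition.** For $k\ge1$ let $Q_k=V_k/UV_{k-1}$, and let $[f]\in Q_k$ be the class of $f\in V_k$. The *residues* of a function $\varphi$ are the classes $[\varphi_k]$. We put
$$J\varphi=([\varphi_k])_{k\ge1}\in\prod_{k\ge1}Q_k.$$

**Lemma 4.1.** *The map $J$ is a homeomorphism of $\mathcal H$ onto its image.*

*Proof.* Since $J$ is continuous and $\mathcal H$ is compact, it suffices to prove injectivity. Let $\varphi,\psi\in\mathcal H$ have the same residues. They agree on level 0. Suppose they agree on level $k-1$, and put $f=\varphi_k-\psi_k$. Then $Df=0$ by harmonicity, and $f=Ug$ for some $g$. Hence $\langle f,f\rangle=\langle g,Df\rangle=0$, so they agree on level $k$. ∎

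**Lemma 4.2.** *If $\varphi\in\mathcal H$, then $C_\beta\varphi\in\mathcal H$, and its residues are $\beta^k[\varphi_k]$. Moreover, $\varphi_P\in\mathcal H$ and $J\varphi_P=0$.*

*Proof.* Formula (3.2) reads
$$C_\beta\varphi=e^{(1-\beta)U}g,\qquad g=\sum_{k\ge0}\beta^k\varphi_k,$$
each level receiving finitely many terms. So $C_\beta\varphi$ is non-negative, equals 1 at $\varnothing$, and has the same residues as $g$. It is harmonic because $Dg=\beta g$, while $De^{sU}=e^{sU}(D+s)$ by (2.2). The same argument with $\beta=0$ and $g=\varnothing$ applies to $\varphi_P=e^U\varnothing$. ∎

## §5. A product formula for the Martin kernel

In this Section we compute the residues of $K^v$, and show that they depend on $v$ continuously apart from a power of $\pi(v)$.

### The formula

**Proposition 5.1.** *Let $1\le k\le|v|$. If $k\in A(v)$, then $[K^v_k]=0$. Otherwise, with $x$ the suffix of $v$ of rank $k$,*
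$$[K^v_k]=\frac{[x]}{d(x)}\prod_{j\in A(v),\ j>k}\Big(1-\frac kj\Big).\tag{5.1}$$

*Proof.* For any word $y$ and $0\le k\le|y|$ we have $d(y)K^y_k=D^{|y|-k}y$. From $DL_1=I$ we get $d(1y)=d(y)$ and
$$K^{1y}_k=K^y_k,\qquad k\le|y|.\tag{5.2}$$

Now let $j=|y|+1$ be the position of the first letter of $2y$. By (2.1) and (2.2), for $0\le k\le j$,
$$d(2y)\,K^{2y}_k=D^{j-k}Uy=UD^{j-k}y+(j-k)\,D^{|y|-k}y,$$
where the last term is absent if $k=j$. Since $D^jy=0$, the case $k=0$ gives $d(2y)=j\,d(y)$. Dividing by this number and discarding the term in the image of $U$, we obtain
$$[K^{2y}_k]=\Big(1-\frac kj\Big)[K^y_k]\quad(1\le k<j),\qquad\quad[K^{2y}_j]=0.\tag{5.3}$$

Consider the shortest suffix of $v$ of rank at least $k$. If $k\in A(v)$, it begins with a 2 in position $k$, so the $k$-th residue of its kernel is zero. Otherwise it is $x$, and $K^x_k=x/d(x)$. Now prefix the remaining letters of $v$ one at a time, using (5.2) and (5.3). ∎

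**Example.** The successors of the word 1 are 2 and 11, so $[11]=-[2]$. For $v=22$ we have $A(v)=\{1,3\}$, $K^v(2)=\frac23$ and $K^v(11)=\frac13$. Thus $[K^v_2]=\frac13[2]=(1-\frac23)[2]$, as (5.1) asserts.

### Normalized residues

For $k\ge1$ define $c_k:W\to Q_k$ as follows. If $k\in A(w)$, put $c_k(w)=0$. Otherwise let $x$ be the suffix of $w$ of rank $k$, and put
$$c_k(w)=\frac{[x]}{d(x)\,\pi(x)^k}\prod_{j\in A(w),\ j>k}\frac{1-k/j}{(1-1/j)^k}.\tag{5.4}$$

**Corollary 5.2.** *The product in (5.4) converges to a positive number for every $w\in W$. Each $c_k$ is continuous on $W$, hence bounded, and*
$$[K^v_k]=\pi(v)^k\,c_k(1^\infty v),\qquad1\le k\le|v|.\tag{5.5}$$

*Proof.* Fix $k$. The factor indexed by $j$ is positive and its logarithm is $O(j^{-2})$, so the series of logarithms converges uniformly on $W$. The suffix $x$, and each condition $j\in A(w)$, depend only on a bounded number of final letters of $w$. This gives continuity. Formula (5.5) restates Proposition 5.1. ∎

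**Lemma 5.3.** *For $t>0$ and $w\in W$, the sequence $(t^kc_k(w))_{k\ge1}$ is non-zero and determines both $t$ and $w$.*

*Proof.* We first check that $[x]\ne0$ for every word $x$ of rank at least 2. Suppose that $x=Uf=L_1f+L_2Df$, and compare the words beginning with 1 on the two sides. If $x=2y$, we get $f=0$, which is absurd. If $x=1y$, we get $f=y$ and then $Dy=0$, which is impossible for a non-empty word $y$.

Consequently, an integer $k\ge2$ lies in $A(w)$ exactly when the $k$-th term of the sequence vanishes. It remains to decide whether $1\in A(w)$. If $2\in A(w)$, then $1\notin A(w)$. If $2\notin A(w)$, the second term is a positive multiple of $[2]$ when $1\in A(w)$, and of $[11]=-[2]$ otherwise.

So the sequence determines $A(w)$, and hence $w$. Finally, $A(w)$ cannot contain both 2 and 3. Thus $c_2(w)$ or $c_3(w)$ is non-zero, and the corresponding term determines $t$. ∎

## §6. The Martin boundary of the Young-Fibonacci lattice

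In this Section we record two properties of the space $\Omega$ and then prove the theorem.

**Lemma 6.1.** *The space $\Omega$ is compact, and each of its points is the limit of a sequence $\omega(v_n)$ with $|v_n|\to\infty$.*

*Proof.* Any sequence $(\beta_n,w_n)$ has a subsequence along which $w_n\to w\in W$ and $\beta_n\pi(w_n)\to t$. For each $m$ we eventually have $\pi(w_n)\le\pi(w|_m)$, so $t\le\pi(w)$. The subsequence therefore tends to $P$ if $t=0$, and to $(t/\pi(w),w)$ otherwise. This proves compactness.

Prefixing more and more 2's to a word drives $\pi$ to zero, because the new positions form an arithmetic progression. In particular $\omega(22\ldots2)\to P$. Given $(\beta,w)$, let $v_n$ be obtained by prefixing to $w|_n$ the least number of 2's for which $\pi(v_n)\le\beta\pi(w|_n)$. All new positions exceed $n$, so minimality gives
$$\Big(1-\frac1n\Big)\beta\pi(w|_n)\le\pi(v_n)\le\beta\pi(w|_n).$$
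Hence $\omega(v_n)\to(\beta,w)$. ∎

*Proof of Theorem 3.1.* Every limit point of the sequence $K^{w|_n}$ lies in $\mathcal H$ and, by Corollary 5.2, has residues $\pi(w)^kc_k(w)$. By Lemma 4.1 there is only one such point, so by compactness the limit $\varphi_w$ exists. Lemma 4.2 now shows that all $\varphi_\omega$ lie in $\mathcal H$, and that
$$J\varphi_{\beta,w}=\big((\beta\pi(w))^k\,c_k(w)\big)_{k\ge1},\qquad J\varphi_P=0.\tag{6.1}$$

By (6.1) and Corollary 5.2, the map $\omega\mapsto J\varphi_\omega$ is continuous; at $P$ we use the boundedness of each $c_k$. It is injective by Lemma 5.3. By Lemma 4.1, the map $\omega\mapsto\varphi_\omega$ is then continuous and injective too. Since $\Omega$ is compact, it is a homeomorphism onto a closed set $E'\subset\mathcal H$.

By (5.2), the function $\varphi_{\omega(v)}=\lim_mK^{1^mv}$ satisfies
$$\varphi_{\omega(v)}(u)=K^v(u),\qquad|u|\le|v|.\tag{6.2}$$
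Thus, when $|v_n|\to\infty$, the sequence $K^{v_n}$ converges exactly when $\varphi_{\omega(v_n)}$ does, and to the same limit. This proves (b) and the inclusion $E\subset E'$. Together with Lemma 6.1 it gives $E'\subset E$, and (a) follows.

A mixture of elements of $\mathcal H$ lies in $\mathcal H$. Conversely, given $\varphi\in\mathcal H$, let $M_n$ be the measure on $\Omega$ with mass $d(v)\varphi(v)$ at $\omega(v)$ for each $v$ of rank $n$. By (3.1) and (6.2),
$$\varphi(u)=\int_\Omega\varphi_\omega(u)\,M_n(d\omega),\qquad n\ge|u|.$$
The case $u=\varnothing$ shows that $M_n$ is a probability measure. As $\Omega$ is compact and metrizable, a subsequence of $M_n$ converges weakly to a probability measure $M$. The integrands are continuous, so $M$ represents $\varphi$. This proves (c). ∎

## §7. Concluding remarks

Section 4 uses only the adjointness of $U$ and $D$ and the relation $DU-UD=I$, so it applies to every 1-differential poset. Comparing residues gives at once the identity $C_sC_\beta=C_{s\beta}$ of [GK], and in particular $C_s\varphi_{\beta,w}=\varphi_{s\beta,w}$ for $0<s\le1$. The special structure of $\mathbb{YF}$ enters in Section 5, through the three identities (2.1).

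Goodman and Kerov also asked whether every $\varphi_\omega$ is an extreme point of $\mathcal H$. This was proved for $\varphi_P$ by Gnedin and Kerov [GnK], and for the other points by Bochkov and Evtushevsky [BE]. These later results are neither used nor reproved here.

## Appendix

In [GK], the function $\varphi_w$ is introduced through its values on Okada's $p$-basis. We check here that this gives the same function as (3.3).

Okada's ring of polynomials in $X,Y$ has a basis $s_v$ with $s_vX=\sum_{y:\,v\nearrow y}s_y$ and $s_vY=s_{2v}$ (see [Ok]). Writing $v$ for $s_v$, the definition [GK, (5.16)] of the $p$-basis becomes
$$p_\varnothing=\varnothing,\qquad p_{1u}=Up_u,\qquad p_{21^mz}=U^{m+2}p_z-(m+2)L_2U^mp_z,\tag{A.1}$$
where $z$ is empty or begins with 2. By (2.1), (2.2) and induction, $Dp_z=0$ for every such $z$. Hence $p_z$ is orthogonal to the image of $U$.

Let $\delta_1<\dots<\delta_r$ be the elements of $A(u)$, let $\delta_{r+1}=\infty$, and put
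$$\Pi(u,w)=\prod_{i=1}^r\ \prod_{j\in A(w),\ \delta_i\le j<\delta_{i+1}}\Big(1-\frac{\delta_i+1}{j}\Big).$$
The definition [GK, (7.3)] is $\langle\varphi_w,p_u\rangle=\Pi(u,w)$. Our $\varphi_w$ satisfies it, as one sees by taking $v=w|_n$ and $n\to\infty$ in the next statement, which is the character formula [GK, (6.12)].

**Proposition A.1.** *If $|v|\ge|u|$, then $\langle K^v,p_u\rangle=\Pi(u,v)$.*

*Proof.* We use induction on $k=|u|$, the case $k=0$ being trivial. For $f\in V_i$ with $i<|v|$ we have $\langle K^v,Uf\rangle=\langle K^v,f\rangle$. This settles the case where $u$ begins with 1.

Let $u=21^mz$ as in (A.1), and put $l=|z|$. Then $m+2=k-l$ and $\delta_r=k-1$. The pairing with $p_u$ depends only on $[K^v_k]$. By Proposition 5.1, both sides vanish if $k\in A(v)$, and otherwise it suffices to treat the case $|v|=k$.

If $v=1y$, the term with $L_2$ in (A.1) contributes nothing. All positions in $v$ are less than $k-1$, so
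$$\langle K^v,p_u\rangle=\langle K^v,p_z\rangle=\Pi(z,v)=\Pi(u,v).$$

If $v=2y$, then $K^v_k=L_2K^y_{k-2}/(k-1)$. Also $\langle K^v,p_z\rangle=(1-\frac l{k-1})\langle K^y,p_z\rangle$, by (5.3) if $l>0$ and trivially if $l=0$. Therefore
$$\langle K^v,p_u\rangle=\Big(1-\frac l{k-1}-\frac{k-l}{k-1}\Big)\langle K^y,p_z\rangle=\Big(1-\frac k{k-1}\Big)\Pi(z,y)=\Pi(u,v).\qquad∎$$
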